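\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Free Riders and the Core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether players who harm each other through the sum of their actions can divide the gains from cooperation so that no coalition profits from leaving, when those left behind respond noncooperatively. Such divisions form the $\gamma$-core. For heterogeneous players, they have been known to exist only under concavity or linearity restrictions. We show that the $\gamma$-core is nonempty whenever each player's marginal payoff, at a given total, falls with her own action. This covers Cournot oligopoly with convex costs and demand of any curvature, and emission games with smooth increasing damages of any shape. The division is explicit: each player receives what she would earn as a free rider if the total stood at a common reference level. The result holds for all equilibria at once, and it survives income effects and restrictions on transfers. For a stock pollutant, we prove that some efficient stationary agreement is in the core of every period's game, at every stock, again without convexity of damages.
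\end{abstract}

\noindent \textbf{Keywords}: core, externalities, aggregative games, climate agreements, oligopoly.

\noindent \textbf{JEL codes}: C71, C73, D62, L13, Q54

\section{Introduction}

The cooperative theory of externalities rests on the idea that those involved can agree on an efficient outcome and use side payments to keep everybody in the agreement. Whether such payments exist depends on what a group expects to obtain by leaving. Chander and Tulkens (1995, 1997) proposed that the agreement then lapses, so that the group acts jointly against outsiders who each pursue their own interest. The allocations that no group can improve upon in this way form the $\gamma$-core, now a standard tool in the analysis of climate treaties, commons and cartels. Yet when players differ, its existence has been established only for payoffs that are concave or linear in a suitable sense (Helm, 2001; Lardon, 2012; Stamatopoulos, 2020).

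These restrictions exclude central applications. Environmental damages are often nonconvex (Starrett, 1972; Barrett, 2013). A Cournot firm's profit is not concave in the output profile even when demand is linear. And when pollution accumulates, the relevant damages include continuation values, whose curvature the modeler cannot choose. This leads to our question: does the $\gamma$-core exist for heterogeneous players when payoffs are not concave?

We consider games in which each player's payoff depends on her own action and on the sum of all actions, and in which a higher sum is harmful. Our one curvature assumption is that, at a given total, a player's marginal payoff falls with her own action. In the applications, this amounts to convex production or abatement costs. It places no restriction on the curvature of demand or damages. Actions may be strategic substitutes or complements, best replies may jump, and there may be many equilibria.

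We find that the $\gamma$-core of every such game is nonempty. To construct an allocation in it, we ask of each player what she would earn in a hypothetical situation where she acts selfishly and the total ends up at some level $\xi$. We then choose $\xi$, the same for everybody, so that these hypothetical payoffs add up to the efficient surplus. A coalition that leaves faces two possibilities. If the total ends up above $\xi$, its members earn no more than they were offered, since a player who holds back for the sake of others earns no more than a free rider does at the same total. If the total ends up below $\xi$, the outsiders earn at least what they were offered, and too little remains for the coalition to gain. The construction adapts the egalitarian-equivalent method of Mas-Colell (1980) and Moulin (1987) to a setting where outsiders react.

Suppose next that the pollutant accumulates. Germain et al.\ (2003) asked for an agreement that is in the core in every period, given that countries expect it to be honored from the next period on. The obstacle to a general existence theorem is that a country's share of a concave surplus need not be concave in the stock, so static results that require convex damages cannot be applied recursively. Our argument requires only that continuation values fall with the stock, and our sharing rule reproduces this property. We obtain a stationary agreement for nonlinear damages, both with and without shocks to the stock.

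Finally, the argument uses only comparisons between a player's own payoffs. It therefore extends to preferences with income effects, provided that a lower total is a normal good, and to situations where side payments are limited or impossible.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:core} establishes the main result. Section~\ref{sec:app} applies it to emissions and oligopoly, and Section~\ref{sec:stock} treats stock pollutants. Extensions follow in Section~\ref{sec:ext}, earlier work is reviewed in Section~\ref{sec:lit}, and Section~\ref{sec:concl} concludes. The Appendix contains the proofs.

\section{Model}\label{sec:model}

\subsection{Players and payoffs}

Each player $i\in I=\{1,\dots,n\}$ chooses an action $x_i\in[0,k_i]$, where $n\ge 2$. We write $X=\sum_i x_i$ for the total, $Y_i=X-x_i$ for the total of the others, and $K=\sum_i k_i$. Player $i$'s payoff is
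\[
\pi_i(x_i,X)=h_i(x_i,X)-c_i(x_i),
\]
where $h_i$ is continuously differentiable and $c_i$ is continuous and convex. The function $c_i$ may be zero; we keep it separate in order to allow for kinks in costs. Let
\[
\mu_i(x_i,X)=\frac{\partial h_i}{\partial x_i}(x_i,X)+\frac{\partial h_i}{\partial X}(x_i,X)
\]
be the marginal effect on $h_i$ of raising her action when the others keep theirs. We maintain two assumptions, for every player and at all feasible pairs $(x_i,X)$.

\begin{quote}
\textbf{[E]}: Externalities are negative: $\partial h_i/\partial X\le 0$.

\textbf{[N]}: The function $\mu_i$ is nonincreasing in $x_i$. Moreover, either $\mu_i$ is strictly decreasing in $x_i$ or $c_i$ is strictly convex.
\end{quote}

Assumption [N] is one half of a familiar condition for aggregative games (Corch\'on, 1994). We do not impose the other half, which requires marginal payoffs to fall with $X$. In particular, a player's payoff need not be quasiconcave in her own action.

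\subsection{Coalitions and the core}

Until Section~\ref{sec:ext}, payoffs are transferable. Let $v=\max_x\sum_i\pi_i(x_i,X)$. An \emph{allocation} is a vector $y\in\mathbb{R}^n$ with $\sum_i y_i=v$.

A \emph{partial agreement equilibrium} for a coalition $S\subseteq I$ is a profile of pure actions in which the actions of $S$ maximize the sum of its members' payoffs, and each outsider's action maximizes her own payoff, given the remaining actions. An allocation $y$ is in the \emph{$\gamma$-core} if
\begin{equation}\label{eq:core}
\sum_{i\in S}\pi_i(x_i,X)\le\sum_{i\in S}y_i
\end{equation}
for every coalition $S$ and every partial agreement equilibrium $x$ for $S$. Each coalition may thus count on the equilibrium that it likes best, as in Chakrabarti et al.\ (2024). Any other selection gives a weakly larger core.

Our assumptions do not guarantee that every coalition has a partial agreement equilibrium. We therefore also consider the \emph{$\beta$-core} of Aumann (1961), which imposes a constraint for every coalition in any case. Under [E], it requires \eqref{eq:core} when each outsider $j$ chooses $k_j$ and $S$ responds optimally.

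\subsection{Members and free riders}

Let $B_i(Y)=\max_{x_i}\pi_i(x_i,x_i+Y)$, and call a maximizer a \emph{best reply} to $Y$. The function $B_i$ is continuous and nonincreasing. We say that an action $x_i$ is \emph{restrained} at $Y$ if no lower action gives player $i$ a higher payoff against $Y$.

Best replies are restrained. So is the action of every member of a coalition that maximizes its joint payoff: if she could gain by lowering her action, the other members would not lose, by [E], and the joint payoff would rise. The following lemma compares such a member with the same player acting as a free rider.

\begin{lemma}\label{lem:main}
Let $x_i$ be a best reply to $Y$, and let $x_i'$ be restrained at $Y'$. Write $X=x_i+Y$ and $X'=x_i'+Y'$. If $X\le X'$, then $Y\le Y'$ and
\begin{equation}\label{eq:dom}
\pi_i(x_i',X')\le\pi_i(x_i,X).
\end{equation}
\end{lemma}

The comparison is at given totals. It is consistent with the fact that a member may be better off than she would be at the higher total that would prevail without the coalition.

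\section{The core}\label{sec:core}

\subsection{A sharing rule}

Define player $i$'s \emph{free-rider payoff} at the reference level $\xi\in\mathbb{R}$ as
\begin{equation}\label{eq:f}
f_i(\xi)=\min\{B_i(Y):\ x_i+Y\le\xi\text{ for some best reply }x_i\text{ to }Y\},
\end{equation}
where $Y$ ranges over $[0,K-k_i]$, and $f_i(\xi)=+\infty$ if the set is empty. This is the least she can earn when she acts selfishly and the total does not exceed $\xi$. The function $f_i$ is nonincreasing, and we write $f_i(\xi-)$ for its limit from the left.

\begin{lemma}\label{lem:rule}
There is a smallest $\xi^*$ such that $\sum_i f_i(\xi^*)\le v$, and there is an allocation $y$ such that
\begin{equation}\label{eq:y}
f_i(\xi^*)\le y_i\le f_i(\xi^*-)\quad\text{for all }i.
\end{equation}
\end{lemma}

We call any such $y$ a \emph{free-rider allocation}. If the functions $f_i$ are continuous at $\xi^*$, it is unique and given by $y_i=f_i(\xi^*)$. The reference level only determines the side payments. The actions actually taken are the efficient ones.

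\subsection{Stability of the rule}

\begin{theorem}\label{thm:main}
Let $y$ be a free-rider allocation and $S$ a coalition. Inequality \eqref{eq:core} holds at every profile in which each member's action is restrained and each outsider's action is at least as high as one of her best replies. In particular, $y$ belongs to the $\gamma$-core and to the $\beta$-core.
\end{theorem}

The theorem does not require the outsiders to reach an equilibrium. It is enough that none of them is more accommodating than self-interest dictates.

Nor does it require the members of $S$ to act as one body. Suppose that the players split into several coalitions, which play a Nash equilibrium against each other, and let $S$ be the union of the coalitions with at least two members. Then \eqref{eq:core} holds, so these coalitions cannot all gain. Together with the fact that no single player gains in a Nash equilibrium of the original game, this places $y$ in the \emph{strong core} of Chander (2020).

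\subsection{The role of the assumptions}

The following examples show that the theorem fails if we drop the single aggregate, assumption [N], or differentiability with respect to the total. The first is in the spirit of Shapley and Shubik (1969).

\begin{example}
Player 3 dumps a share $x$ of her waste on player 1 and the rest on player 2, who have no actions. The payoffs are $-x$, $-(1-x)$ and $-(x-1/2)^2$, so $v=-1$. Player 2 alone obtains $-1/2$ and the coalition $\{1,3\}$ obtains $-1/4$. The $\gamma$-core is empty, although payoffs are concave and equilibria are unique.
\end{example}

\begin{example}
Two firms with unit capacities face the price $3-X$ and have the concave cost $3x_i-3x_i^2/2$. Profits are $x_i(x_i/2-Y_i)$, so $v=1/2$. Both $(1,0)$ and $(0,1)$ are Nash equilibria, and each firm earns $1/2$ in one of them.
\end{example}

\begin{example}
Two countries with $k_i=1$ have payoffs $x_i-x_i^2/4-2\max\{X-1,0\}$, so $v=7/8$. Both $(1,0)$ and $(0,1)$ are Nash equilibria, and each country obtains $3/4$ in one of them.
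\end{example}

\section{Applications}\label{sec:app}

\subsection{Emissions}

Let $x_i$ be the emissions of country $i$, and let $\pi_i=g_i(x_i)-D_i(X)$, where $g_i$ is its benefit and $D_i$ its damage. With $h_i=-D_i$ and $c_i=-g_i$, the function $\mu_i$ does not depend on $x_i$. Theorem~\ref{thm:main} thus gives

\begin{proposition}\label{prop:emission}
If each $g_i$ is continuous and strictly concave, and each $D_i$ is continuously differentiable and nondecreasing, then the $\gamma$-core is nonempty.
\end{proposition}

Damages may rise steeply around a tipping point and then level off, and different countries may have different tipping points.

If damages are linear, $D_i(X)=d_iX$ with $d_i>0$, then country $i$ has a dominant action $r_i$, and $f_i(\xi)=g_i(r_i)-d_i\xi$ for $r_i\le\xi\le\sum_j r_j$. Provided that $\xi^*>\max_i r_i$, each country then receives its Nash payoff plus the share $d_i/\sum_j d_j$ of the gain from cooperation. This is the allocation that Chander and Tulkens (1995, 1997) obtain for linear damages.

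\subsection{Oligopoly}

Let $x_i$ be the output of firm $i$, $k_i$ its capacity, and $\pi_i=x_iP(X)-c_i(x_i)$. Then $\mu_i=P(X)+x_iP'(X)$, which falls with $x_i$ whatever the curvature of $P$. A short additional argument allows the price to reach zero.

\begin{proposition}\label{prop:cournot}
Let $P:[0,K]\to\mathbb{R}_+$ be continuous and nonincreasing, with a continuous and negative derivative wherever $P>0$. Let each $c_i$ be continuous, nondecreasing and convex. Then the conclusion of Theorem~\ref{thm:main} holds. In particular, the $\gamma$-core, the $\beta$-core and the strong core have an allocation in common.
\end{proposition}

The same result applies to a common-pool resource, with $x_i$ as effort and $P$ as the average product.

\begin{example}
Let $P(X)=\max\{1-X,0\}$ and $k_i=1$, and let the firms have constant marginal costs $0\le\theta_1\le\dots\le\theta_n<1$. A firm that plays a best reply earns $(\max\{p-\theta_i,0\})^2$ if the resulting price is $p$. The free-rider allocation gives each firm this amount, at the price $p$ that makes the sum equal to the monopoly profit $(1-\theta_1)^2/4$.
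\end{example}

\section{A stock pollutant}\label{sec:stock}

\subsection{Stable agreements}

We now repeat the emission game over an infinite horizon, with discount factor $\delta\in(0,1)$. If a period begins with the stock $z\in\mathbb{R}$, it ends with the stock
\[
z'=\rho z+X+\varepsilon,
\]
where $\rho\in[0,1]$ and the shocks $\varepsilon$ are i.i.d.\ and realized after emissions are chosen. Country $i$'s payoff in the period is $g_i(x_i)-D_i(z')$. Each $g_i$ is continuous and strictly concave, and each $D_i$ is bounded and nondecreasing.\footnote{If $\rho<1$ and shocks are bounded or absent, the stock remains in a bounded interval, and damages can be modified outside it. Quadratic damages, for example, are then covered.} With $D=\sum_iD_i$, the efficient value $V$ is the unique bounded solution to
\begin{equation}\label{eq:bellman}
V(z)=\max_x\Big\{\sum_i g_i(x_i)-\mathbb{E}[D(z')-\delta V(z')]\Big\}.
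\end{equation}

An \emph{agreement} is a vector $W=(W_1,\dots,W_n)$ of bounded continuous functions of the stock with $\sum_iW_i=V$. It is carried out by efficient emissions and by transfers that sum to zero in each period. Following Germain et al.\ (2003), we suppose that a coalition may leave in any period, and that everybody expects the agreement to apply again from the next period on. The countries then play a \emph{period game} with payoffs
\begin{equation}\label{eq:H}
g_i(x_i)-H_i(\rho z+X),\qquad H_i(Z)=\mathbb{E}[D_i(Z+\varepsilon)-\delta W_i(Z+\varepsilon)].
\end{equation}
By \eqref{eq:bellman}, the efficient surplus in this game is $V(z)$. The agreement is \emph{stable} if, for every $z$, the allocation $W(z)$ belongs to the $\gamma$-core and the $\beta$-core of the period game. Since $W$ itself enters \eqref{eq:H}, this is a fixed-point requirement.

When each $D_i$ is Lipschitz with constant $L_i$, we write $\Lambda=\sum_iL_i/(1-\delta\rho)$. This is an upper bound on the discounted damage, to all countries, from one more unit of emissions.

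\begin{theorem}\label{thm:stock}
A stable agreement exists in each of the following two cases.

(a) The shock has a continuously differentiable density $\psi$ with $\int|\psi'|<\infty$.

(b) There are no shocks, each $D_i$ is differentiable and Lipschitz, and each $g_i$ is differentiable on $(0,k_i]$, with $k_i>0$, $g_i'(k_i)=0$ and $g_i'(0+)>\Lambda$.
\end{theorem}

In case (a), the shocks may be arbitrarily small and damages may be discontinuous, as when a catastrophe occurs at a threshold. In case (b), the conditions on $g_i$ say that $k_i$ is the level of emissions that a country would choose in the absence of damages, and that complete abatement is never worthwhile. The derivative $g_i'(0+)$ may be infinite.

The reason why the sharing rule can be used recursively is that a free-rider payoff, expressed as a function of the reference \emph{stock}, does not depend on the inherited stock. A free rider does not care whether the pollution she faces was emitted by others today or by anybody in the past. A higher inherited stock lowers $V$, which raises the reference stock and weakly lowers every country's share. Each $W_i$ is thus nonincreasing, so the preceding period's game satisfies [E].

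\subsection{Equilibria of the period game}

Theorem~\ref{thm:stock} says that no partial agreement equilibrium is profitable. It does not say that one exists for each coalition. The following condition ensures this.

\begin{proposition}\label{prop:exist}
In case (a), suppose that damages are Lipschitz and that each function $g_i(x_i)+\kappa x_i^2/2$ is concave, where $\kappa\ge n\Lambda\int|\psi'|$. Then, under the agreement constructed in the proof of Theorem~\ref{thm:stock}, every coalition has a partial agreement equilibrium at every stock.
\end{proposition}

For strongly concave benefits and normally distributed shocks, the condition holds when periods are short. If emissions, payoffs, the rates of discount and decay, and the variance of the shock are all proportional to the period length $\tau$, then $\Lambda$ stays bounded, $\int|\psi'|$ is of order $\tau^{-1/2}$, and $\kappa$ is of order $\tau^{-1}$.

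\section{Extensions}\label{sec:ext}

\subsection{Income effects and limited transfers}

We return to the static model and drop transferable utility. Player $i$ now has the income $m_i=\pi_i(x_i,X)+t_i$, where $t_i$ is the transfer she receives, and the utility $u_i(m_i,X)$. The function $u_i:\mathbb{R}\times[0,K]\to\mathbb{R}$ is continuously differentiable, with $\partial u_i/\partial m>0$, $\partial u_i/\partial X\le0$, and $u_i(m,0)\to-\infty$ as $m\to-\infty$. In addition to [E] and [N], we assume that a richer player is at least as willing to pay for a lower total:

\begin{quote}
\textbf{[I]}: If $X\le X'$ and $u_i(m,X)\ge u_i(m',X')$, then $u_i(m+e,X)\ge u_i(m'+e,X')$ for all $e>0$.
\end{quote}

This holds, for instance, if $u_i(m,X)=w_i(m)-D_i(X)$ with $w_i$ concave.

Each coalition $S$ chooses its transfers from a closed set $T(S)\subseteq\{t\in\mathbb{R}^S:\sum_{i\in S}t_i\le0\}$ that contains zero. Any transfers available to $S$, completed with zeros for the outsiders, are also available to $I$. This includes unrestricted transfers, capped or wasteful transfers, and no transfers at all. An \emph{outcome} is a pair $(x,t)$ with $t\in T(I)$. It is a partial agreement equilibrium for $S$ if the members' transfers lie in $T(S)$, each outsider has no transfer and maximizes her utility, and $S$ cannot change its actions and transfers so as to benefit one member without hurting another.

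\begin{theorem}\label{thm:ntu}
Under [E], [N] and [I], there is a Pareto efficient outcome such that no coalition has a partial agreement equilibrium in which all its members are strictly better off.
\end{theorem}

\subsection{Other externalities}

Positive externalities are covered by replacing $x_i$ with $k_i-x_i$, which preserves [N]. Theorem~\ref{thm:main} thus applies to the voluntary provision of a public good with strictly convex costs and smooth increasing benefits, including benefits with increasing returns.

Some games become aggregative after a change of variables. Under price competition with logit demand, let firm $i$ have quality $q_i$ and marginal cost $\theta_i$, and let it choose a price $p_i\in[\theta_i,\bar p_i]$. With $x_i=e^{q_i-p_i}$, its profit is $(q_i-\theta_i-\ln x_i)x_i/(1+X)$, and
\[
\mu_i=\frac{1}{1+X}\left[(q_i-\theta_i-\ln x_i)\Big(1-\frac{x_i}{1+X}\Big)-1\right].
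\]
This is strictly decreasing in $x_i$. After a translation of the action intervals, Theorem~\ref{thm:main} applies, for arbitrary qualities and costs.

\section{Related literature}\label{sec:lit}

Three lines of work are relevant: existence results for the $\gamma$-core, dynamic versions of the concept, and the methods on which our proofs draw.

The closest results concern asymmetric emission and oligopoly games. Chander and Tulkens (1995, 1997) exhibit an allocation in the $\gamma$-core when damages are linear, or convex with a further restriction on marginal damages. Helm (2001) removes that restriction by showing that the game is balanced when benefits are concave and damages convex. These papers assume transferable utility. Proposition~\ref{prop:emission} dispenses with convex damages, and Theorem~\ref{thm:ntu} with transferable utility.

For Cournot oligopoly, Zhao (1999) obtains a nonempty $\beta$-core, and Chander (2010) a nonempty $\gamma$-core, under concavity assumptions. Norde et al.\ (2002) treat the $\beta$-core with linear demand and costs. Lardon (2012) proves that the $\gamma$-core is nonempty if each profit function is concave in the whole output profile, and gives an explicit allocation for a class of games with linear costs.\footnote{Concavity in the whole profile fails under linear demand, since profit is then linear in the rivals' output while the cross derivative is nonzero.} Stamatopoulos (2020) proves balancedness for asymmetric aggregative games in which payoffs are linear in the own action at a given total. Chander (2020) finds a nonempty strong core for identical firms, and for firms whose capacities equal their historical outputs. Proposition~\ref{prop:cournot} allows asymmetric convex costs, arbitrary capacities and demand of any curvature.

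In symmetric games, the usual argument is that outsiders earn at least as much as members, so that equal division is stable; see Funaki and Yamato (1999), Currarini and Marini (2015) and Stamatopoulos (2016). That comparison across players is unavailable when they differ. Lemma~\ref{lem:main} replaces it with a comparison of one player in two roles.

Our notion of a stable agreement follows Germain et al.\ (2003), who apply the Chander--Tulkens transfers period by period. Their method relies on the period games meeting the hypotheses of the static theory, which is automatic when damages are linear. Germain et al.\ (2010) add capital accumulation and assume linear damages. Theorem~\ref{thm:stock} requires only conditions on primitives, none of which concerns the curvature of damages. Chander (2017) and Chander and Wooders (2020) study a different notion, under which a coalition that leaves does so for good. Our result does not cover that notion.

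As for methods, the use of a common hypothetical benchmark goes back to Pazner and Schmeidler (1978). Mas-Colell (1980) and Moulin (1987) use it to find core allocations in economies where a coalition's possibilities do not depend on what outsiders do. Our benchmark is instead the payoff from free riding. The first conclusion of Lemma~\ref{lem:main} extends to restrained actions the known monotonicity of the total in the rivals' output (Amir and Lambson, 2000), with strictness obtained as in Edlin and Shannon (1998). The differentiability step in the proof of Theorem~\ref{thm:stock}(b) is an instance of the reverse calculus of Clausen and Strub (2020).

\section{Concluding remarks}\label{sec:concl}

When players affect each other through a single total, and in the same direction, a stable division of the surplus exists without symmetry and without concave payoffs. In the emission game, nonconvex damages and income effects change which transfers are needed, but they do not remove the possibility of a stable agreement. This conclusion relies on the premise of the $\gamma$-core that the agreement lapses when a coalition leaves. If the remaining countries were to continue to cooperate, the incentives to leave would be stronger (Barrett, 1994).

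Some questions remain open. We have confined attention to pure actions, and we do not know whether some allocation is immune to mixed equilibria as well. It would also be useful to know whether a suitable selection among equilibria restores existence under nonconvex costs, and whether the dynamic result extends to departures that are permanent.

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Amir, R., Lambson, V. E., 2000. On the effects of entry in Cournot markets. Review of Economic Studies 67, 235--254.
\item Aumann, R. J., 1961. The core of a cooperative game without side payments. Transactions of the American Mathematical Society 98, 539--552.
\item Barrett, S., 1994. Self-enforcing international environmental agreements. Oxford Economic Papers 46, 878--894.
\item Barrett, S., 2013. Climate treaties and approaching catastrophes. Journal of Environmental Economics and Management 66, 235--250.
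\item Chakrabarti, S., Gilles, R. P., Mallozzi, L., 2024. A generalised $\lambda$-core concept for normal form games. arXiv:2408.06086.
\item Chander, P., 2010. Cores of games with positive externalities. CORE Discussion Paper 2010/4.
\item Chander, P., 2017. Subgame-perfect cooperative agreements in a dynamic game of climate change. Journal of Environmental Economics and Management 84, 173--188.
\item Chander, P., 2020. Stability of the merger-to-monopoly and a core concept for partition function games. International Journal of Game Theory 49, 953--973.
\item Chander, P., Tulkens, H., 1995. A core-theoretic solution for the design of cooperative agreements on transfrontier pollution. International Tax and Public Finance 2, 279--293.
\item Chander, P., Tulkens, H., 1997. The core of an economy with multilateral environmental externalities. International Journal of Game Theory 26, 379--401.
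\item Chander, P., Wooders, M., 2020. Subgame-perfect cooperation in an extensive game. Journal of Economic Theory 187.
\item Clausen, A., Strub, C., 2020. Reverse calculus and nested optimization. Journal of Economic Theory 187.
\item Corch\'on, L. C., 1994. Comparative statics for aggregative games: the strong concavity case. Mathematical Social Sciences 28, 151--165.
\item Currarini, S., Marini, M. A., 2015. Coalitional approaches to collusive agreements in oligopoly games. Manchester School 83, 253--287.
\item Edlin, A. S., Shannon, C., 1998. Strict monotonicity in comparative statics. Journal of Economic Theory 81, 201--219.
\item Funaki, Y., Yamato, T., 1999. The core of an economy with a common pool resource: a partition function form approach. International Journal of Game Theory 28, 157--171.
\item Germain, M., Toint, P., Tulkens, H., de Zeeuw, A., 2003. Transfers to sustain dynamic core-theoretic cooperation in international stock pollutant control. Journal of Economic Dynamics and Control 28, 79--99.
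\item Germain, M., Tulkens, H., Magnus, A., 2010. Dynamic core-theoretic cooperation in a two-dimensional international environmental model. Mathematical Social Sciences 59, 208--226.
\item Glicksberg, I. L., 1952. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. Proceedings of the American Mathematical Society 3, 170--174.
\item Helm, C., 2001. On the existence of a cooperative solution for a coalitional game with externalities. International Journal of Game Theory 30, 141--146.
\item Lardon, A., 2012. The $\gamma$-core in Cournot oligopoly TU-games with capacity constraints. Theory and Decision 72, 387--411.
\item Mas-Colell, A., 1980. Remarks on the game-theoretic analysis of a simple distribution of surplus problem. International Journal of Game Theory 9, 125--140.
\item Moulin, H., 1987. Egalitarian-equivalent cost sharing of a public good. Econometrica 55, 963--976.
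\item Norde, H., Pham Do, K. H., Tijs, S., 2002. Oligopoly games with and without transferable technologies. Mathematical Social Sciences 43, 187--207.
\item Pazner, E. A., Schmeidler, D., 1978. Egalitarian equivalent allocations: a new concept of economic equity. Quarterly Journal of Economics 92, 671--687.
\item Shapley, L. S., Shubik, M., 1969. On the core of an economic system with externalities. American Economic Review 59, 678--684.
\item Stamatopoulos, G., 2016. The core of aggregative cooperative games with externalities. B.E. Journal of Theoretical Economics 16, 389--410.
\item Stamatopoulos, G., 2020. On the $\gamma$-core of asymmetric aggregative games. Theory and Decision 88, 493--504.
\item Starrett, D. A., 1972. Fundamental nonconvexities in the theory of externalities. Journal of Economic Theory 4, 180--199.
\item Zhao, J., 1999. A $\beta$-core existence result and its application to oligopoly markets. Games and Economic Behavior 27, 153--168.
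\end{list}

\newpage
\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We drop the index $i$. Suppose that $Y'<Y$. Let $\Delta=X'-X\ge0$, $a=x=X-Y$ and $b=x'-\Delta=X-Y'$. Then $0\le a<b$ and $b+\Delta\le k$. For $s\in[0,\Delta]$, the action $a+s$ against $Y$ and the action $b+s$ against $Y'$ are feasible, and both give the total $X+s$. Define
\[
d(s)=\pi(b+s,X+s)-\pi(a+s,X+s).
\]

\textit{Case 1: $\Delta>0$.} We have
\begin{align*}
d(\Delta)-d(0)={}&\int_0^\Delta[\mu(b+s,X+s)-\mu(a+s,X+s)]\,ds\\
&+[c(a+\Delta)-c(a)]-[c(b+\Delta)-c(b)].
\end{align*}
By [N] and the convexity of $c$, both lines on the right are nonpositive and at least one is negative. Hence
\begin{equation}\label{eq:d}
d(\Delta)<d(0).
\end{equation}
But $\pi(a+\Delta,X')\le\pi(a,X)$ since $a$ is a best reply, and $\pi(b+\Delta,X')\ge\pi(b,X)$ since $b+\Delta$ is restrained. These inequalities give $d(\Delta)\ge d(0)$, a contradiction.

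\textit{Case 2: $\Delta=0$.} Let $c'_+$ and $c'_-$ denote the right and left derivatives of $c$, which may be infinite at the endpoints. By [N] and convexity,
\begin{equation}\label{eq:marg}
\mu(b,X)-c'_-(b)<\mu(a,X)-c'_+(a).
\end{equation}
The right side is nonpositive, since $a<k$ is a best reply. The left side is nonnegative, since $b>0$ is restrained. This is again a contradiction.

Thus $Y\le Y'$, and $\pi(x',X')\le B(Y')\le B(Y)=\pi(x,X)$.
\end{proof}

We record two features of this proof for later use. First, it does not use the bounds on $Y$ and $Y'$. Second, if $\pi=g(x)-H(X)$ with $g$ strictly concave and $H$ nondecreasing, then $d(s)=g(b+s)-g(a+s)$. Case 1 then requires no smoothness of $H$, and Case 2 requires only that $H$ be differentiable at the point $X$.

\begin{proof}[Proof of Lemma \ref{lem:rule}]
Since payoffs are continuous, the set of pairs $(x_i,Y)$ such that $x_i$ is a best reply to $Y$ is compact. Hence the minimum in \eqref{eq:f} is attained when the set there is nonempty. If $\xi_\ell\downarrow\xi$ and each $f_i(\xi_\ell)$ is finite, a limit point of minimizing pairs has total at most $\xi$, so $f_i(\xi)\le\lim f_i(\xi_\ell)$. With monotonicity, this shows that $f_i$ is right-continuous as a function into $\mathbb{R}\cup\{+\infty\}$.

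Let $r_i$ be a best reply to $K-k_i$. By [E], player $i$ earns at least $B_i(K-k_i)\ge f_i(K)$ at the profile $(r_1,\dots,r_n)$. Thus
\begin{equation}\label{eq:minmax}
\sum_i f_i(K)\le\sum_iB_i(K-k_i)\le v.
\end{equation}
Since $f_i(\xi)=+\infty$ for $\xi<0$, right-continuity gives a smallest $\xi^*\in[0,K]$ with $\sum_if_i(\xi^*)\le v$. By minimality, $\sum_if_i(\xi^*-)\ge v$. Hence some $y$ satisfying \eqref{eq:y} sums to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be a profile as in the statement.

\textit{Case 1: $X\ge\xi^*$.} The action of each $i\in S$ is restrained. By \eqref{eq:dom}, her payoff is at most that from any best reply with total at most $X$. Hence
\[
\pi_i(x_i,X)\le f_i(X)\le f_i(\xi^*)\le y_i,
\]
and summing over $S$ gives \eqref{eq:core}.

\textit{Case 2: $X<\xi^*$.} For each $j\notin S$, let $r_j\le x_j$ be a best reply to $Y_j$. Since $r_j+Y_j\le X$,
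\[
B_j(Y_j)\ge f_j(X)\ge f_j(\xi^*-)\ge y_j.
\]
Consider the profile in which the members keep their actions and each outsider $j$ chooses $r_j$. For every player, the total of the others is no higher than at $x$. By [E], each member earns at least $\pi_i(x_i,X)$ and each outsider at least $B_j(Y_j)$. Therefore
\[
\sum_{i\in S}\pi_i(x_i,X)+\sum_{j\notin S}y_j\le v=\sum_{i\in I}y_i,
\]
which gives \eqref{eq:core}.

Finally, a partial agreement equilibrium satisfies the hypothesis, as does a profile in which each outsider chooses $k_j$ and $S$ responds optimally.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cournot}]
The proofs of Lemma~\ref{lem:rule} and Theorem~\ref{thm:main} use only that payoffs are continuous and nonincreasing in $X$, and that \eqref{eq:dom} holds. The first two properties are clear. If $P(X')>0$, then [N] and differentiability hold at all totals up to and near $X'$, and the proof of Lemma~\ref{lem:main} gives \eqref{eq:dom}. If $P(X')=0$, then $\pi_i(x_i',X')=-c_i(x_i')\le-c_i(0)\le B_i(Y)$, which is \eqref{eq:dom}.
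\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stock}(a)]
Let $M=\max_i(\sup|g_i|+\sup|D_i|)/(1-\delta)$. The operator in \eqref{eq:bellman} is a contraction that preserves the set of continuous nonincreasing functions bounded by $nM$, so $V$ is in this set. Let $\mathcal{W}$ be the set of agreements whose components are nonincreasing and bounded in absolute value by $M$. It is convex and contains $(V/n,\dots,V/n)$. For $W\in\mathcal{W}$ and $C\subseteq I$, both $W_C=\sum_{i\in C}W_i$ and $V-W_C$ are nonincreasing, so
\begin{equation}\label{eq:equi}
|W_C(z)-W_C(\tilde z)|\le|V(z)-V(\tilde z)|.
\end{equation}
Hence $\mathcal{W}$ is equicontinuous. It is also closed, so by the Arzel\`a--Ascoli theorem it is compact in the topology of locally uniform convergence.

\textit{Free-rider payoffs.} Fix $W\in\mathcal{W}$. The function $H_i$ in \eqref{eq:H} is nondecreasing, with derivative
\begin{equation}\label{eq:Hprime}
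H_i'(Z)=-\int[D_i(Z+s)-\delta W_i(Z+s)]\,\psi'(s)\,ds.
\end{equation}
This derivative is continuous, since the term in brackets is bounded and $\psi'$ is integrable. We now let $Y\in\mathbb{R}$ denote the others' emissions plus $\rho z$, and call $Z=x_i+Y$ the total. Country $i$'s payoff $g_i(x_i)-H_i(x_i+Y)$ then does not otherwise depend on $z$, and Lemma~\ref{lem:main} applies for all real $Y$ and $Y'$.

Let $B_i(Y)$ be the maximal payoff, and let $\underline Z_i(Y)$ and $\overline Z_i(Y)$ be the smallest and largest totals generated by best replies to $Y$. They lie in $[Y,Y+k_i]$. By Lemma~\ref{lem:main}, $Y<\tilde Y$ implies $\overline Z_i(Y)<\underline Z_i(\tilde Y)$. For each $\xi$, there is therefore at most one $\eta$ with
\begin{equation}\label{eq:eta}
\underline Z_i(\eta)\le\xi\le\overline Z_i(\eta).
\end{equation}
The number $\eta_i(\xi)=\sup\{Y:\underline Z_i(Y)\le\xi\}\in[\xi-k_i,\xi]$ is such an $\eta$. Indeed, the best-reply correspondence has a closed graph, so approaching the supremum from within the set gives the first inequality, and approaching it from above gives the second.

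Let $f_i(\xi)=B_i(\eta_i(\xi))$. This function is nonincreasing, since $\eta_i$ is nondecreasing. A best reply with total $Z$ pays exactly $f_i(Z)$, by uniqueness in \eqref{eq:eta}. A restrained action with total $Z$ pays at most $f_i(Z)$, by Lemma~\ref{lem:main} applied to the smallest best reply to $\eta_i(Z)$.

\textit{Continuity.} Suppose that continuous functions $H_i^\ell$ converge locally uniformly to $H_i$, that $(\xi^\ell,\eta^\ell)\to(\xi,\eta)$, and that $(\xi^\ell,\eta^\ell)$ satisfies \eqref{eq:eta} for $H_i^\ell$. Limits of best replies are best replies, so
\begin{equation}\label{eq:limit}
(\xi,\eta)\text{ satisfies \eqref{eq:eta} for }H_i,\quad\text{and}\quad B_i^\ell(\eta^\ell)\to B_i(\eta).
\end{equation}
If $W^\ell\to W$ in $\mathcal{W}$, then $H_i^\ell\to H_i$ pointwise by dominated convergence, and locally uniformly since the derivatives \eqref{eq:Hprime} are uniformly bounded. If also $\xi^\ell\to\xi$, then the sequence $\eta_i^\ell(\xi^\ell)$ is bounded, and by \eqref{eq:limit} its only limit point is $\eta_i(\xi)$. Thus $f_i(\xi)$ is jointly continuous in $(W,\xi)$.

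\textit{The fixed point.} Fix $z$. In an efficient profile of the period game, with total $Z^*\in[\rho z,\rho z+K]$, all actions are restrained. Hence $\sum_if_i(Z^*)\ge V(z)$. A best reply to $\rho z+K-k_i$ has total at most $\rho z+K$, so $f_i(\rho z+K)\le B_i(\rho z+K-k_i)$. As in \eqref{eq:minmax}, it follows that $\sum_if_i(\rho z+K)\le V(z)$. By continuity, there is $\xi(z)\in[\rho z,\rho z+K]$ with $\sum_if_i(\xi(z))=V(z)$. Define
\[
(\Phi W)_i(z)=f_i(\xi(z)).
\]
Since every $f_i$ is nonincreasing, any two vectors $f(\xi)$ and $f(\tilde\xi)$ are ordered componentwise in the same way as their sums. Hence $\Phi W(z)$ does not depend on the choice of $\xi(z)$, and its components are nonincreasing in $z$ because $V$ is. They are then continuous, as in \eqref{eq:equi}. Moreover, $|f_i|\le\sup|g_i|+\sup|D_i|+\delta M\le M$. Thus $\Phi$ maps $\mathcal{W}$ into itself.

Let $W^\ell\to W$ and fix $z$. Along any subsequence on which $\xi^\ell(z)$ converges, to $\xi$ say, joint continuity gives $\Phi W^\ell(z)\to f(\xi)$. The components of this limit sum to $V(z)$, so it equals $\Phi W(z)$. Hence $\Phi W^\ell\to\Phi W$ pointwise, and locally uniformly by equicontinuity. By the Schauder--Tychonoff theorem, a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. Let $W=\Phi W$.

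\textit{Stability.} We have $W_i(z)=f_i(\xi(z))$. A restrained action with total at least $\xi(z)$ thus pays at most $W_i(z)$, and a best reply with total below $\xi(z)$ pays at least $W_i(z)$. These are the two facts used in the proof of Theorem~\ref{thm:main}, which therefore applies to the period game with $y=W(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stock}(b)]
With Lipschitz damages, and with or without shocks, the operator in \eqref{eq:bellman} preserves the Lipschitz constant $\rho\Lambda$, since $\sum_iL_i+\delta\rho\Lambda=\Lambda$. Hence $V$ has this constant. By \eqref{eq:equi}, for every agreement with nonincreasing components and every $C\subseteq I$,
\begin{equation}\label{eq:lip}
\sum_{i\in C}(D_i-\delta W_i)\quad\text{is Lipschitz with constant }\Lambda.
\end{equation}

\textit{Vanishing shocks.} Let $W^\sigma$ be the agreement from part (a) for normal shocks with mean zero and standard deviation $\sigma$, and let $V^\sigma$ be the efficient value. The contraction property gives $\sup|V^\sigma-V|\le\Lambda\sigma/(1-\delta)$. The functions $W_i^\sigma$ are bounded by $M$ and have Lipschitz constant $\rho\Lambda$. Along some sequence $\sigma\to0$, they thus converge locally uniformly to an agreement $W$ for the model without shocks, with nonincreasing components. By \eqref{eq:lip}, $H_i^\sigma$ converges locally uniformly to $H_i=D_i-\delta W_i$.

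Fix $z$. The payoffs in the period game converge uniformly, so $W(z)$ is in its $\beta$-core. Along a subsequence, $\xi^\sigma(z)\to\xi$ and $\eta_i^\sigma(\xi^\sigma(z))\to\eta_i$ for all $i$. By \eqref{eq:limit},
\begin{equation}\label{eq:det}
W_i(z)=B_i(\eta_i)\quad\text{and}\quad\underline Z_i(\eta_i)\le\xi\le\overline Z_i(\eta_i).
\end{equation}
Let $x$ be a partial agreement equilibrium for $S$, with total $Z=\rho z+X$. The functions $H_i$ may have kinks, but we next show that no outsider's function has one at $Z$.

\textit{Differentiability.} Let $C$ be either $S$ or a single outsider, write $H_C=\sum_{i\in C}H_i$, and pick $i\in C$. The action $x_i$ maximizes $g_i-H_C$ given all other actions. By \eqref{eq:lip} and $g_i'(0+)>\Lambda$, we have $x_i>0$. With $p_C=g_i'(x_i)$, optimality gives
\begin{equation}\label{eq:sub}
H_C(Z+s)-H_C(Z)\ge p_Cs+o(s)\quad\text{as }s\to0.
\end{equation}
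If $x_i=k_i$, optimality gives this only for $s<0$. But then $p_C=0$, and it holds for $s>0$ because $H_C$ is nondecreasing.

Now take an efficient emission path from the initial stock $Z$, with successive stocks $z_1,z_2,\dots$. Using the same emissions from $Z+s$ shows that
\[
V(Z+s)\ge V(Z)-\sum_{\ell\ge1}\delta^{\ell-1}[D(z_\ell+\rho^\ell s)-D(z_\ell)].
\]
The right side is differentiable in $s$, by dominated convergence. Since $\sum_CH_C=D-\delta V$, there is thus a number $p$ such that
\begin{equation}\label{eq:super}
\sum_C[H_C(Z+s)-H_C(Z)]\le ps+o(s).
\end{equation}
Summing \eqref{eq:sub} over $C$ and using both signs of $s$ gives $p=\sum_Cp_C$. Subtracting from \eqref{eq:super} the inequalities \eqref{eq:sub} for all groups but one gives the reverse of \eqref{eq:sub} for the remaining group. Hence each $H_C$ is differentiable at $Z$.

\textit{Stability.} Suppose that $Z>\xi$. The action of each $i\in S$ is restrained, and $Z>\underline Z_i(\eta_i)$ by \eqref{eq:det}. Lemma~\ref{lem:main} then applies without differentiability, and her payoff is at most $B_i(\eta_i)=W_i(z)$.

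Suppose that $Z\le\xi$. Each outsider $j$ plays a best reply with total $Z\le\overline Z_j(\eta_j)$, the largest best reply to $\eta_j$ is restrained, and $H_j$ is differentiable at $Z$. By Lemma~\ref{lem:main}, her payoff is at least $B_j(\eta_j)=W_j(z)$. Since all payoffs sum to at most $V(z)$, the coalition obtains at most $\sum_{i\in S}W_i(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
For any $C\subseteq I$, \eqref{eq:Hprime} and \eqref{eq:lip} show that $H_C'$ is Lipschitz with constant $\Lambda\int|\psi'|\le\kappa/n$. With $Z=\rho z+X$, the joint payoff of $C$ is
\[
\sum_{i\in C}\Big[g_i(x_i)+\frac\kappa2x_i^2\Big]+\Big[-H_C(Z)-\frac{\kappa}{2n}Z^2\Big]+\frac\kappa2\Big[\frac{Z^2}{n}-\sum_{i\in C}x_i^2\Big].
\]
Each of the three terms is concave in the actions of $C$: the first by assumption, the second by the Lipschitz bound, and the third by the Cauchy--Schwarz inequality. The game between a coalition and its outsiders thus has compact convex strategy sets and continuous payoffs that are concave in own strategies. Every such game has a pure Nash equilibrium (Glicksberg, 1952).
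\end{proof}

In the remaining proofs, best replies and restrained actions are defined in terms of utility, with the player's transfer held fixed.

\begin{lemma}\label{lem:ntu}
Assume [E], [N] and [I]. Let $x_i$ be a best reply to $Y$ without a transfer, and let $x_i'$ be restrained at $Y'$ with a transfer $t\le0$. If $X=x_i+Y\le x_i'+Y'=X'$, then
\[
u_i(\pi_i(x_i',X')+t,X')\le u_i(\pi_i(x_i,X),X).
\]
\end{lemma}

\begin{proof}
Drop the index, write $U'$ and $U$ for the left and right sides, and suppose that $U'>U$. Then $Y'<Y$, since otherwise the action $x'$ against $Y$, without a transfer, would give at least $U'$. Define $\Delta$, $a$, $b$ and $d$ as in the proof of Lemma~\ref{lem:main}, and let $e=d(\Delta)+t$. Since $a$ is a best reply,
\[
u(\pi(a+\Delta,X'),X')\le U<U'=u(\pi(a+\Delta,X')+e,X'),
\]
so $e>0$.

If $\Delta>0$, applying [I] to the first of these inequalities gives $u(\pi(a,X)+e,X)\ge U'$. By \eqref{eq:d}, $\pi(b,X)+t>\pi(a,X)+e$. Lowering the action from $x'$ to $b$ thus gives a utility above $U'$, which contradicts restraint.

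If $\Delta=0$, let $m=\pi(a,X)+e=\pi(b,X)+t$, and let $\lambda=-(\partial u/\partial X)/(\partial u/\partial m)$ at $(m,X)$. Since $a$ is a best reply, [I] gives $u(m,X)\ge u(\pi(a+s,X+s)+e,X+s)$ for small $s>0$. Letting $s\downarrow0$ yields $\mu(a,X)-c'_+(a)\le\lambda$. Restraint at $b$ yields $\mu(b,X)-c'_-(b)\ge\lambda$. Together, these contradict \eqref{eq:marg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ntu}]
Define $B_i$ and $f_i$ as before, in terms of utility without transfers. Let $\mathcal{U}$ be the set of vectors in $\mathbb{R}^n$ that lie weakly below the utility vector of some outcome. A lower bound on all utilities gives a lower bound on all transfers, and hence also an upper bound, since transfers sum to at most zero. The set of outcomes that meet a given lower bound on utilities is therefore compact. It follows that $\mathcal{U}$ is closed and that its part above any given vector is compact.

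As in the proof of Lemma~\ref{lem:rule}, $f=(f_1,\dots,f_n)$ is nonincreasing and right-continuous, and $f(K)\in\mathcal{U}$. Hence there is a smallest $\xi^*$ with $f(\xi^*)\in\mathcal{U}$. Let $y$ maximize $\sum_iy_i$ over
\[
\mathcal{A}=\{y\in\mathcal{U}:\ f(\xi^*)\le y\le f(\xi^*-)\}.
\]
Among the outcomes with utilities at least $y$, choose one that maximizes the sum of utilities. This outcome is Pareto efficient. It remains to show that no partial agreement equilibrium $(x,t)$ for a coalition $S$ has utilities $U$ with $U_i>y_i$ for all $i\in S$. Suppose that one does.

\textit{Case 1: $X\ge\xi^*$.} Some member $i$ has $t_i\le0$. Her action is restrained, since lowering it would hurt no other member. By Lemma~\ref{lem:ntu}, $U_i\le f_i(X)\le f_i(\xi^*)\le y_i$, a contradiction.

\textit{Case 2: $X<\xi^*$.} Each outsider $j$ has $U_j\ge f_j(X)\ge f_j(\xi^*-)\ge y_j$. The componentwise minimum of $U$ and $f(\xi^*-)$ thus belongs to $\mathcal{A}$ and is at least $y$, so it equals $y$. For $i\in S$, this means that $f_i(\xi^*-)=y_i<U_i$. If $\xi\in[X,\xi^*)$ is close enough to $\xi^*$, we therefore have $f_i(\xi)\le U_i$ for all members, and $f_j(\xi)\le f_j(X)\le U_j$ for all outsiders. Then $f(\xi)\in\mathcal{U}$, which contradicts the minimality of $\xi^*$.
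\end{proof}

\end{document}
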